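\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\y}{\mathscr{Y}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Pas}{\mathscr{P}_{as}^{+}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\bT}{\overline{T}}
\newcommand{\dm}[1]{\partial_{-}^{(#1)}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Exp}{Exp}

\title{A Short Proof of the Weight Basis Theorem for\\
Stable-Limit Non-symmetric Macdonald Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

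\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bechtloff Weising's theorem that the stable-limit
non-symmetric Macdonald functions are a joint eigenbasis for the limit
Cherednik operators of Ion and Wu. The limits exist because $E_{\mu*0^m}$ is
the image of $x^\mu$ under a product of linear factors whose number does not
depend on $m$. Linear independence comes from computing one coefficient
modulo $t$.
\end{abstract}

\section{Introduction}

Carlsson and Mellit \cite{CM} proved the Shuffle Theorem by means of the double
Dyck path algebra and its action on partly symmetric polynomials. Ion and Wu
\cite{IW1} traced this action back to the double affine Hecke algebras of type
$GL_n$. Letting $n$ tend to infinity, they obtained limit Cherednik operators
$\y_1,\y_2,\ldots$ on the space $\Pas$ of almost symmetric functions.

In finite rank the Cherednik operators are diagonalized by the non-symmetric
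Macdonald polynomials $E_\nu$. Bechtloff Weising \cite{BW1,BW2} found the
counterpart in the limit. He showed that $E_{\mu*0^m}$ converges as
$m\to\infty$, applied lowering operators to the limits, and proved that the
resulting functions $\tE_{(\mu|\lambda)}$ are a $\y$-weight basis of $\Pas$.
His argument takes convergence from the Haglund--Haiman--Loehr formula
\cite{HHL}. It establishes the eigenvalue equations for compositions without
zero parts and extends them by intertwiners. For independence it symmetrizes
in all variables, shows that the result is a nonzero multiple of a function
depending only on the sorted index, and expands those functions in the
Hall--Littlewood basis. Ion and Wu \cite{IW2} give a second proof of convergence
and of the eigenvalue equations for the limits, using intertwiners and a
triangularity theorem for the $\y_i$. They refer to \cite{BW2} for the full
basis. Related bases of partially symmetric Macdonald functions are studied in
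\cite{La,Go,BHMPS}; see \cite{BWO} for a comparison with the
$\tE_{(\mu|\lambda)}$.

We prove the same statement, Theorem \ref{main}, with two observations in place
of these tools. First, in a fixed degree, the number of eigenvalues of the
$i$-th Cherednik operator is bounded independently of the rank. So Lagrange
interpolation gives a formula of fixed length for $E_{\mu*0^m}$, and we can
pass to the limit factor by factor (Theorem \ref{conv}). Second, the
coefficients of the monomials $x^{\mu*\kappa}$ in the $\tE_{(\mu|\lambda)}$ form
a triangular matrix whose diagonal is $1$ modulo $t$ (Lemma \ref{tri}). The
inputs are the classical triangularity and eigenvalues of the $E_\nu$, and the
existence of $\y_1$, which is needed to state the theorem.

Several ideas are borrowed. Applying an interpolation projector to a leading
monomial is an old device in Macdonald theory; what we add is the uniformity in
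the rank. The first assertion of Lemma \ref{limY} is due to Ion and Wu
\cite[Theorem A]{IW2}, and we include a quick proof. Lemma \ref{limD} is a
one-step form of the description of the lowering operators by Hecke
symmetrizers in \cite{BW2}, and similar computations occur in \cite{CM,IW1}.
The separation by weights and the dimension count at the end are as in
\cite{BW1}.

\section{Definitions and Notation}

Let $\K=\mathbb{Q}(q,t)$. A \term{composition} $\mu$ is a finite tuple of
non-negative integers, with length $\ell(\mu)$ and sum $|\mu|$. It is
\term{reduced} if it is empty or its last entry is nonzero. A \term{partition}
is a weakly decreasing composition with no zero entries. We write $*$ for
concatenation and $\sort(\mu)$ for the partition formed by the nonzero entries
of $\mu$. The \term{shape} of $x^\mu$ is $\sort(\mu)$. Tuples are always
compared \emph{lexicographically}.

\subsection{Cherednik Operators in Type GL}

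\begin{defn}
On $\sP_n^+=\K[x_1,\ldots,x_n]$, let $s_j$ exchange $x_j$ and $x_{j+1}$, let
$\omega^{-1}f=f(x_2,\ldots,x_n,qx_1)$, and put
\[
T_j=s_j+(1-t)x_j\frac{1-s_j}{x_j-x_{j+1}},\qquad
\theta_j=x_{j+1}\frac{1-s_j}{x_j-x_{j+1}}.
\]
The quadratic relation $(T_j-1)(T_j+t)=0$ gives
\begin{equation}\label{Tbar}
\bT_j:=tT_j^{-1}=T_j+t-1=ts_j+(1-t)\theta_j .
\end{equation}
The rescaled \term{Cherednik operators} $y_i=t^nY_i^{(n)}$ are
\begin{equation}\label{ydef}
y_i=t\,T_{i-1}\cdots T_1\,\omega^{-1}\,\bT_{n-1}\cdots\bT_i
\qquad(1\le i\le n).
\end{equation}
\end{defn}

We omit $n$ from the notation. We have $y_{i+1}=t^{-1}T_iy_iT_i$, and $y_i$
commutes with $T_j$ for $j>i$. Since
$T_j-1=\frac{x_{j+1}-tx_j}{x_j-x_{j+1}}(1-s_j)$, the operators $T_j$ and $s_j$
have the same fixed vectors.

The \term{non-symmetric Macdonald polynomials} $E_\nu$, $\nu\in\Z_{\ge0}^n$,
are a homogeneous basis of $\sP_n^+$. We use the following classical properties
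\cite{Ch,Kn}, in the conventions of \cite{BW1}.
\begin{itemize}
\item[(E1)] $E_\nu=x^\nu+\sum_\beta a_\beta x^\beta$, where each $\beta$
satisfies either $\sort(\beta)<\sort(\nu)$, or $\sort(\beta)=\sort(\nu)$ and
$\beta>\nu$. This is a weak form of triangularity in the Bruhat order.
\item[(E2)] $y_iE_\nu=w_i(\nu)E_\nu$, where $w_i(\nu)=q^{\nu_i}t^{r_i(\nu)}$ and
\[
r_i(\nu)=\#\{j<i:\nu_j>\nu_i\}+\#\{j\ge i:\nu_j\ge\nu_i\}.
\]
\end{itemize}
Directly from this formula,
\begin{equation}\label{range}
1\le r_i(\nu)\le|\nu|\quad\text{if }\nu_i>0,\qquad\qquad
n-i+1\le r_i(\nu)\le n\quad\text{if }\nu_i=0 .
\end{equation}
In the first case, appending zeros to $\nu$ does not change $r_i(\nu)$. Hence,
for any composition $\mu$, we have the $t$-adic limit
\begin{equation}\label{alpha}
\ta_\mu(i):=\lim_{m\to\infty}w_i(\mu*0^m)=
\begin{cases}
q^{\mu_i}t^{r_i(\mu)}&\text{if $i\le\ell(\mu)$ and $\mu_i>0$},\\
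0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{The Stable Limit of Ion and Wu}

Let $\Lambda$ be the ring of symmetric functions over $\K$, and let
$\sP_\infty^+$ be the graded inverse limit of the $\sP_n^+$. The projection
$\pi_n:\sP_\infty^+\to\sP_n^+$ sets $x_{n+1},x_{n+2},\ldots$ to zero.

\begin{defn}[\cite{IW1}]
Let $\sP(k)^+=\K[x_1,\ldots,x_k]\otimes\Lambda[x_{k+1}+x_{k+2}+\cdots]$, the
subring of $\sP_\infty^+$ fixed by all $s_j$ with $j>k$. The ring of
\term{almost symmetric functions} is $\Pas=\bigcup_k\sP(k)^+$. A sequence
$f_n\in\sP_n^+$ is \term{convergent} if
\[
f_n=\pi_nh+\sum_{i=1}^N a_n^{(i)}\pi_ng^{(i)}
\]
for fixed $N$, $h\in\sP_\infty^+$ and $g^{(i)}\in\Pas$, where each $a_n^{(i)}$
tends $t$-adically to some $a^{(i)}\in\K$. Its limit is
$h+\sum_ia^{(i)}g^{(i)}$.
\end{defn}

\begin{defn}[\cite{IW1}]
Let $\rho f=f-f|_{x_1=0}$. Ion and Wu show that for $f\in\Pas$ the sequence
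$\rho\,y_1\pi_nf$ converges to an element $\y_1f$ of $\Pas$. The
\term{limit Cherednik operators} are $\y_1$ and $\y_{i+1}=t^{-1}T_i\y_iT_i$. A
nonzero $f$ is a \term{$\y$-weight vector} of weight
$(\alpha_1,\alpha_2,\ldots)$ if $\y_if=\alpha_if$ for all $i$.
\end{defn}

It is convenient to compute with a weaker notion of convergence. Let $\ord f_n$
be the least $t$-adic order of a coefficient of $f_n$. For $f\in\Pas$, write
\[
f_n\to f\qquad\text{if}\qquad\ord(f_n-\pi_nf)\to\infty .
\]
Then each coefficient of $f_n$ tends to the corresponding coefficient of $f$,
so $f$ is unique. An element of $\Pas$ has only finitely many distinct
coefficients. Therefore a sequence that converges to $f$ in the sense of Ion and
Wu satisfies $f_n\to f$, and $\to$ respects finite linear combinations with
$t$-adically convergent coefficients.

Call an operator on $\sP_n^+$ \term{integral} if its matrix in the monomial
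basis has entries in $\Z[q,t]$. Examples are $T_j$, $\bT_j$, $\omega^{-1}$,
$\rho$ and $y_i$. Integral operators do not decrease $\ord$, which gives the
following rule:
\begin{equation}\label{cont}
\text{if the $A_n$ are integral, $f_n\to f$ and $A_n\pi_nf\to g$, then
$A_nf_n\to g$.}
\end{equation}
For instance, $f_n\to f$ implies $T_jf_n\to T_jf$.

\section{Stable Limits by Interpolation}

We first check that $\rho$ has no effect in the limit.

\begin{lem}\label{limY}
If $f_n\to f$, then $y_if_n\to\y_if$ for all $i$. Moreover, $\y_i$ vanishes on
$\sP(k)^+$ for $i>k$.
\end{lem}

\begin{proof}
The image of $\theta_j$ is divisible by $x_{j+1}$, so \eqref{Tbar} gives
$(\bT_jg)|_{x_{j+1}=0}=t\,s_j(g|_{x_j=0})$. Iterating,
\[
(\bT_{n-1}\cdots\bT_1g)|_{x_n=0}=t^{n-1}g(0,x_1,\ldots,x_{n-1}),
\qquad\text{so}\qquad (y_1g)|_{x_1=0}=t^n\,g|_{x_1=0}.
\]
In other words, $y_1=\rho y_1+t^n(1-\rho)$. Thus $y_1\pi_nf\to\y_1f$, and
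\eqref{cont} gives the first claim for $i=1$. It follows for all $i$ because
$y_i$ and $\y_i$ satisfy the same recursion.

If $f\in\sP(k)^+$ and $i>k$, then each $\bT_j$ in \eqref{ydef} acts on $\pi_nf$
by $t$. Hence
$y_i\pi_nf=t^{n-i+1}T_{i-1}\cdots T_1\omega^{-1}\pi_nf\to0$.
\end{proof}

\begin{thm}\label{conv}
Let $\mu$ be a composition of length $k$ and size $d$. There is an element
$\tE_\mu\in\sP(k)^+$, homogeneous of degree $d$, with
$E_{\mu*0^{n-k}}\to\tE_\mu$. The convergence also holds in the sense of Ion
and Wu.
\end{thm}

\begin{proof}
By \eqref{range}, if $\nu\in\Z_{\ge0}^n$ has size $d$ and $i\le k$, then
$w_i(\nu)$ lies in
\[
C_n=\{q^at^b:1\le a,b\le d\}\cup\{t^{n-k+1},\ldots,t^n\}.
\]
Write $\alpha_i=\ta_\mu(i)$. We claim that
\begin{equation}\label{proj}
E_{\mu*0^{n-k}}=
\Bigg(\prod_{i\,:\,\mu_i>0}\ \prod_{c\in C_n\setminus\{\alpha_i\}}
\frac{y_i-c}{\alpha_i-c}\Bigg)x^\mu .
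\end{equation}
By (E1), $x^\mu$ is $E_{\mu*0^{n-k}}$ plus a combination of other $E_\nu$ with
$|\nu|=d$. Every factor in \eqref{proj} fixes $E_{\mu*0^{n-k}}$. Any other
$\nu$ of size $d$ has $\nu_i<\mu_i$ for some $i\le k$. Then $\mu_i>0$, and
$w_i(\nu)\ne\alpha_i$ because the powers of $q$ differ. So the factor with
$c=w_i(\nu)$ kills $E_\nu$. This proves \eqref{proj}.

The number of factors in \eqref{proj} does not depend on $n$. Each $c$ is either
constant or of the form $t^{n-j}$ with $j$ fixed. In the latter case $c$ tends
to $0$ and $(\alpha_i-c)^{-1}$ tends to $\alpha_i^{-1}$. Applying Lemma
\ref{limY} once for each factor, we obtain $E_{\mu*0^{n-k}}\to\tE_\mu$ for some
$\tE_\mu\in\Pas$.

For $j>k$, the operator $T_j$ fixes $x^\mu$ and commutes with every factor in
\eqref{proj}. So $E_{\mu*0^{n-k}}$ is symmetric in $x_{k+1},\ldots,x_n$, and
$\tE_\mu\in\sP(k)^+$. Finally, $E_{\mu*0^{n-k}}$ is a combination of the
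finitely many $\pi_n\big(x^\beta m_\kappa[x_{k+1}+\cdots]\big)$ with
$\beta\in\Z_{\ge0}^k$ and $|\beta|+|\kappa|=d$, where $m_\kappa$ is a monomial
symmetric function. The coefficients are those of the monomials
$x^{\beta*\kappa}$, so they converge. This is convergence in the sense of Ion
and Wu.
\end{proof}

\begin{example}
Let $p=x_1(x_2+x_3+\cdots)$. One has $\y_1x_1^2=q^2t\,x_1^2+qt(1-t)p$ and
$\y_1p=qt^2p$. So for $\mu=(2)$ a single factor of \eqref{proj} already
suffices:
\[
\tE_{(2)}=\frac{\y_1-qt^2}{q^2t-qt^2}\,x_1^2=x_1^2+\frac{1-t}{q-t}\,p .
\]
\end{example}

\section{The $\y$-Weight Basis of $\Pas$}

\subsection{Lowering Operators and Weights}

\begin{defn}[\cite{IW1,BW1}]\label{lower}
For $k\ge1$, the \term{lowering operator} $\dm{k}:\sP(k)^+\to\sP(k-1)^+$ is the
$\K[x_1,\ldots,x_{k-1}]$-linear map with
\[
\dm{k}\big(x_k^aF[x_{k+1}+x_{k+2}+\cdots]\big)
=\langle z^a\rangle\,F[X-z^{-1}]\Exp[(1-t)zX]
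\qquad(F\in\Lambda,\ a\ge0).
\]
Here $X=x_k+x_{k+1}+\cdots$, the symbol $\langle z^a\rangle$ extracts a
coefficient, and $\Exp[(1-t)zX]=\prod_{j\ge k}g_j$ with
$g_j=\frac{1-tzx_j}{1-zx_j}$. For a composition $\mu$ of length $k$ and a
partition $\lambda$ of length $l$, the
\term{stable-limit non-symmetric Macdonald function} is
\[
\tE_{(\mu|\lambda)}=\dm{k+1}\cdots\dm{k+l}\,\tE_{\mu*\lambda}.
\]
It lies in $\sP(k)^+$ and is homogeneous of degree $|\mu|+|\lambda|$.
\end{defn}

The lowering operators are limits of the integral operators
\[
D_k=(1-t)\big(1+\bT_k+\bT_{k+1}\bT_k+\cdots+\bT_{n-1}\cdots\bT_k\big).
\]

\begin{lem}\label{limD}
If $f_n\to f$ and $f\in\sP(k)^+$, then $D_kf_n\to\dm{k}f$.
\end{lem}

\begin{proof}
By \eqref{cont} we may take $f_n=\pi_nf$. The operator $\dm{k}$ substitutes
$z^{-1}$ for $x_k$ and $X-z^{-1}$ for $x_{k+1}+x_{k+2}+\cdots$, multiplies by
$\prod_{j\ge k}g_j$, and takes the constant term in $z$. The substitution fixes
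$X$, so $\dm{k}$ is $\sP(k-1)^+$-linear. Likewise $D_k$ commutes with
multiplication by $\pi_n\sP(k-1)^+$. Since $\sP(k)^+=\sP(k-1)^+[x_k]$, it is
enough to treat $f=x_k^a$, for which
$\dm{k}f=\langle z^a\rangle\prod_{j\ge k}g_j$.

For $a=0$ we have $D_k1=1-t^{n-k+1}\to1$. For $a>0$, note that
$g_j-1=(1-t)\frac{zx_j}{1-zx_j}$. By \eqref{Tbar},
\[
\bT_j\frac{zx_j}{1-zx_j}
=\frac{zx_{j+1}}{1-zx_{j+1}}\Big(t+\frac{1-t}{1-zx_j}\Big),
\qquad\text{that is,}\qquad \bT_j(g_j-1)=g_j(g_{j+1}-1).
\]
So the sum defining $D_k$ telescopes:
\[
D_k\sum_{a>0}z^ax_k^a=\sum_{j=k}^ng_k\cdots g_{j-1}(g_j-1)=g_k\cdots g_n-1 .
\]
Thus $D_kx_k^a=\pi_n\dm{k}x_k^a$ for all $a>0$.
\end{proof}

Fix $\mu$ and $\lambda$, of lengths $k$ and $l$, and put
$\nu=\mu*\lambda*0^{n-k-l}$ and $D=D_{k+1}\cdots D_{k+l}$. Theorem \ref{conv}
and Lemma \ref{limD} give
\begin{equation}\label{model}
DE_\nu\to\tE_{(\mu|\lambda)} .
\end{equation}
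The next two lemmas are read off from \eqref{model}.

\begin{lem}\label{wt}
$\y_i\tE_{(\mu|\lambda)}$ equals $\ta_{\mu*\lambda}(i)\,\tE_{(\mu|\lambda)}$
for $i\le k$, and equals $0$ for $i>k$.
\end{lem}

\begin{proof}
The operator $D$ involves only $\bT_j$ with $j>k$. So for $i\le k$ we have
$y_iDE_\nu=w_i(\nu)DE_\nu$. Pass to the limit using Lemma \ref{limY} and
\eqref{alpha}. For $i>k$ use the second part of Lemma \ref{limY}.
\end{proof}

\subsection{Triangularity and the Main Theorem}

\begin{lem}\label{tri}
Let $\kappa$ be a partition. The coefficient of $x^{\mu*\kappa}$ in
$\tE_{(\mu|\lambda)}$ is zero if $\kappa>\lambda$, and is nonzero if
$\kappa=\lambda$.
\end{lem}

\begin{proof}
Let $e\in\K[x_{k+1},\ldots,x_n]$ be the coefficient of
$x_1^{\mu_1}\cdots x_k^{\mu_k}$ in $E_\nu$. The corresponding coefficient in
$DE_\nu$ is $De$. Put $M=x_{k+1}^{\lambda_1}\cdots x_{k+l}^{\lambda_l}$. Then
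\begin{equation}\label{lead}
e=M+(\text{terms of shape}<\lambda).
\end{equation}
Indeed, apply (E1) to an exponent $\beta=\mu*\gamma$. The second alternative
cannot occur, since $\lambda*0^{n-k-l}$ is the largest of its rearrangements.
The first gives $\sort(\gamma)<\lambda$, since deleting common parts from two
partitions preserves their lexicographic order.

Next, for $a\ge b$,
\[
\theta_j(x_j^ax_{j+1}^b)=-\theta_j(x_j^bx_{j+1}^a)
=\sum_{b\le c<a}x_j^cx_{j+1}^{a+b-c}.
\]
The terms with $c>b$ have smaller shape. In the term with $c=b$, the shape is
unchanged and the two exponents strictly increase. Since
$\bT_j=ts_j+(1-t)\theta_j$, we conclude the following for $j>k$ and
$g\in\Z[t][x_{k+1},\ldots,x_n]$ with all shapes at most $\lambda$.
\begin{itemize}
\item[(a)] $\bT_j$ never increases the shape of a monomial.
\item[(b)] $M$ does not occur in $\theta_jg$, because its exponents weakly
decrease. So its coefficient in $\bT_jg$ lies in $t\Z[t]$.
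\end{itemize}
By (a) and \eqref{lead}, $De$ has no term of shape greater than $\lambda$, and
$M$ has the same coefficient in $De$ as in $DM$. Now $D$ is $(1-t)^l$ times the
sum of the identity and some nonempty words in the $\bT_j$, $j>k$. Applying (b)
to the leftmost letter of each word shows that this coefficient lies in
$1+t\Z[t]$. A $t$-adic limit of elements of $1+t\Z[t]$ is nonzero, so both
claims follow from \eqref{model}.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
The functions $\tE_{(\mu|\lambda)}$, with $\mu$ a reduced composition and
$\lambda$ a partition, are a $\y$-weight basis of $\Pas$. The weight of
$\tE_{(\mu|\lambda)}$ is
$\big(\ta_{\mu*\lambda}(1),\ldots,\ta_{\mu*\lambda}(\ell(\mu)),0,0,\ldots\big)$.
Those with $\ell(\mu)\le k$ are a basis of $\sP(k)^+$.
\end{thm}

\begin{proof}
By Lemmas \ref{wt} and \ref{tri}, these functions are nonzero weight vectors
with the stated weights. The weight determines the reduced composition $\mu$:
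its $i$-th entry is nonzero exactly when $\mu_i>0$, and then $\mu_i$ is the
exponent of $q$ in that entry. Distinct weight spaces are independent, so it
suffices to prove independence for fixed $\mu$. In a nontrivial combination
$\sum_\lambda c_\lambda\tE_{(\mu|\lambda)}$, take the largest $\lambda$ with
$c_\lambda\ne0$. By Lemma \ref{tri}, the monomial $x^{\mu*\lambda}$ has nonzero
coefficient in the combination.

The degree $d$ part of $\sP(k)^+$ has the finite basis
$x^\beta m_\lambda[x_{k+1}+\cdots]$, where $\beta\in\Z_{\ge0}^k$ and
$|\beta|+|\lambda|=d$. Deleting the trailing zeros of $\beta$ matches this basis
with the pairs $(\mu|\lambda)$ having $\mu$ reduced, $\ell(\mu)\le k$ and
$|\mu|+|\lambda|=d$. The corresponding $\tE_{(\mu|\lambda)}$ lie in this space
and are independent, so they are a basis of it. Let $d$ and $k$ vary.
\end{proof}

\begin{remark}
We have indexed the basis by reduced $\mu$, as in \cite{BW2}, whereas
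\cite{BW1} allows every composition. The two sets of functions are the same,
because
\[
\tE_{(\mu*0|\lambda)}=\tE_{(\mu|\lambda)} .
\]
To see this, recall the classical recursion \cite{Kn,HHL}
\[
E_{s_j\nu}=\Big(T_j+\frac{(1-t)\,w_{j+1}(\nu)}{w_j(\nu)-w_{j+1}(\nu)}\Big)E_\nu
\qquad(\nu_j>\nu_{j+1}),
\]
which was not needed above. If $\nu_{j+1}=0$, the fraction tends to $0$ as
zeros are appended to $\nu$. So, with $k=\ell(\mu)$ and $l=\ell(\lambda)$, we
have $\tE_{\mu*0*\lambda}=T_{k+1}\cdots T_{k+l}\tE_{\mu*\lambda}$. Next,
$D_j=(1-t)+D_{j+1}(T_j+t-1)$, and $\dm{j+1}$ fixes $\sP(j)^+$ pointwise. Lemma
\ref{limD} therefore gives $\dm{j}=\dm{j+1}T_j$ on $\sP(j)^+$. Since $T_j$
commutes with $\dm{m}$ for $m\ge j+2$,
\[
\tE_{(\mu*0|\lambda)}
=\big(\dm{k+2}T_{k+1}\big)\cdots\big(\dm{k+l+1}T_{k+l}\big)\tE_{\mu*\lambda}
=\dm{k+1}\cdots\dm{k+l}\tE_{\mu*\lambda}=\tE_{(\mu|\lambda)} .
\]
For example, the functions $\tE_{(0|2)}$ and $\tE_{(\emptyset|2)}$ displayed in
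the arXiv version of \cite{BW1} are equal and have weight zero. The weight
printed there for the former is that of $\tE_{(0,2)}$.
\end{remark}

\end{document}
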